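\documentclass{article}
\usepackage[a4paper,left=36mm,right=36mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)},noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{roots}}
\newtheorem*{introB}{Corollary~\ref{super}}
\newtheorem*{introC}{Corollary~\ref{equiconsistency}}
\newtheorem*{introD}{Theorem~\ref{uncountable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFR}{\mathrm{ZFR}}
\newcommand{\NBG}{\mathrm{NBG}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\dom}{\operatorname{dom}}
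\newcommand{\LL}{\mathcal{L}}

\title{Reinhardt Cardinals and Reflection on a Set of Measure One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg showed that, in a countable model of second-order $\ZF$, unboundedly many cardinals below a super Reinhardt cardinal $\kappa$ become Reinhardt when a class is adjoined. He asked whether a normal measure derived from a Reinhardt embedding can concentrate on such cardinals. We show that every such measure does, even when $\kappa$ is only Reinhardt. Under Class Collection, the new embedding can be adjoined to all the old classes at once. We also show that the conclusion can fail if the new embedding must fix $\kappa$. Finally, we reduce the case of uncountable models to a question of Bagaria, Koellner and Woodin, which we leave open.
\end{abstract}

\section{Introduction}

In 1971, Kunen \cite{kunen} used the Axiom of Choice to refute the existence of a \emph{Reinhardt cardinal}, the critical point of a nontrivial elementary embedding $j:V\to V$. Without Choice, such cardinals begin a hierarchy, studied by Bagaria, Koellner and Woodin \cite{lcbc} in the second-order theory $\ZF_2$. At its next level are the \emph{super Reinhardt} cardinals, for which $j$ can be chosen to send the critical point arbitrarily high.\footnote{A refutation of Reinhardt cardinals without Choice is claimed in the preprint \cite{mccallum}. We make no use of it.}

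A large cardinal usually reflects the weaker notions to a set of measure one below it. Here even the existence of one smaller Reinhardt cardinal is unknown, and \cite[Question~2]{lcbc} asks whether every super Reinhardt cardinal has one below it. The difficulty is that being Reinhardt is a second-order property, while the embeddings preserve only first-order truth.

The best result we know of in this direction is due to Schlutzenberg. Let $(N,P)$ be a model of $\ZF_2$, with sets $N$ and classes $P$. Call $k:N\to N$ an \emph{outer Reinhardt embedding} if it is nontrivial and elementary, and $(N,k)$ satisfies Separation and Replacement for formulas mentioning $k$. We do not require $k\in P$.

\begin{theorem}[Schlutzenberg {\cite[Theorem~1.1]{schlutzenberg}}]\label{schl}
If $(N,P)$ is a countable model of $\ZF_2$ in which $\kappa$ is super Reinhardt, then there is an unbounded $X\subseteq\kappa$ in $N$ all of whose members are critical points of outer Reinhardt embeddings.
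\end{theorem}

His paper ends with three questions \cite[Question~1.4]{schlutzenberg}. Is there some $j\in P$ with critical point $\kappa$ whose derived normal measure $D_j$ concentrates on such cardinals? Can countability be dropped? Can the new embedding be found in $P$? The last is the question of Bagaria, Koellner and Woodin.

In this paper, we answer the first question affirmatively. Every $j$ works, and $\kappa$ need not be super Reinhardt.

\begin{introA}
Let $(N,P)$ be a countable model of $\ZF_2$, and let $j\in P$ be a Reinhardt embedding with critical point $\kappa$. There is $X\in D_j$ such that, for every $\mu\in X$, there is an outer Reinhardt embedding $k$ with $\crit k=\mu$, $k(\mu)=\kappa$ and $k(k)=j$.
\end{introA}

Theorem~\ref{schl} says nothing about how the new embedding interacts with the old classes, such as the witnesses to the super Reinhardtness of $\kappa$. Our method can keep all of them.

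\begin{introB}
Let $(N,P)$ be a countable model of $\ZF_2$ and Class Collection, and let $j\in P$ be a Reinhardt embedding with critical point $\kappa$. For $D_j$-almost every $\mu$, there is $P'\supseteq P$ such that $(N,P')\models\NBG+{}$``$\mu$ is Reinhardt''. If $\kappa$ is super Reinhardt in $(N,P)$, then $\mu$ can be made super Reinhardt in $(N,P')$.
\end{introB}

Schlutzenberg's proof starts from embeddings that fix $\kappa$, whereas those of Theorem~\ref{roots} move it. This difference is necessary. Let $\SR$ assert that there is a super Reinhardt cardinal, and let $R_\theta$ be the set of critical points of nontrivial elementary embeddings $V_{\theta+1}\to V_{\theta+1}$.

\begin{introC}
The theory $\ZF_2+\SR$ is equiconsistent with $\ZF_2+\SR+{}$``$R_\theta$ is nonstationary in $\theta$ for every inaccessible $\theta$''. In a model of the latter, if $\crit j=\kappa$, then no member of $D_j$ consists of critical points of outer Reinhardt embeddings that fix $\kappa$.
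\end{introC}

We do not answer the third question. We do show that the second is, in essence, the same question.

\begin{introD}
The following are equivalent:
\begin{enumerate}
\item $\ZF_2$ proves that there is a Reinhardt cardinal below every super Reinhardt cardinal.
\item Every model of $\ZF_2$ in which $\kappa$ is super Reinhardt, whatever its cardinality, has an outer Reinhardt embedding with critical point below $\kappa$.
\end{enumerate}
\end{introD}

The main argument resembles the one by which Mohammd obtains choiceless extendible and Berkeley cardinals from Vop\v enka's Principle \cite[Theorems~3.1 and~5.2]{mohammd}. He supposes that the desired embeddings do not exist, and records the places where they fail in a single class. An embedding that respects this class then turns out to be one of those whose absence was recorded. In his setting, a failure is certified by an ordinal. In ours, it is certified by a well-founded class relation. The point is that one such relation records all the failures at once, and that its correctness is a first-order statement, which every Reinhardt embedding preserves.

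The other ingredients are classical. We use consistency properties from infinitary logic \cite{keisler} and stage comparison for inductive definitions \cite{moschovakis}; for the related determinacy of open class games, see Gitman and Hamkins \cite{gh}. Theorem~\ref{roots} is an analogue, for proper classes, of the work of Martin and Laver on square roots of those rank-into-rank embeddings that preserve well-foundedness \cite{martin,laver}.

Section~\ref{sec:outer} fixes the setting, and Section~\ref{sec:failure} constructs the records of failure. The reflection theorems are proved in Section~\ref{sec:reflection}. Section~\ref{sec:fix} treats embeddings that fix $\kappa$, and Section~\ref{sec:uncountable} treats uncountable models.

\section{Outer Reinhardt Embeddings}\label{sec:outer}

We regard $\ZF_2$ as a two-sorted first-order theory. It consists of the axioms of $\ZF$, with Separation and Replacement stated for classes, together with Extensionality for classes and Comprehension for all formulas. Restricting Comprehension to formulas without class quantifiers gives $\NBG$. Neither theory includes any form of Choice. Models need not be well-founded, or even $\omega$-standard.

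For a class $A$ and a set $x$, write $A_x=\{y\mid (x,y)\in A\}$. \emph{Class Collection} is the schema
$$\forall x\,\exists Y\,\psi(x,Y)\implies\exists Z\,\forall x\,\exists z\,\psi(x,Z_z).$$
It is assumed only where stated.

\begin{definition}
A \emph{Reinhardt embedding} is a $\Sigma_1$-elementary class map $j:V\to V$ other than the identity. If $\kappa=\crit j$, then $D_j=\{X\subseteq\kappa\mid\kappa\in j(X)\}$. For a class $A$, put $j(A)=\bigcup_\alpha j(A\cap V_\alpha)$.

A cardinal $\kappa$ is \emph{super Reinhardt} iff for every $\alpha$ there is a Reinhardt embedding $j$ with $\crit j=\kappa$ and $j(\kappa)\geq\alpha$.
\end{definition}

The next lemma is a standard argument going back to Gaifman; compare \cite[Proposition~5.1]{kanamori}. In particular, it shows that Reinhardt embeddings are fully elementary.

\begin{lemma}[$\NBG$]\label{elementarity}
Let $j$ be a Reinhardt embedding, and let $\psi$ be a formula without class quantifiers. For all sets $\vec a$ and classes $\vec A$,
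$$\psi(\vec a,\vec A)\iff\psi(j(\vec a),j(\vec A)).$$
\end{lemma}

\begin{proof}
Since $j(V_\alpha)=V_{j(\alpha)}$, we have $j(A)\cap V_{j(\alpha)}=j(A\cap V_\alpha)$. Hence $a\in A$ iff $j(a)\in j(A)$. It also follows, by looking at each limit $\alpha$, that the operation $A\mapsto j(A)$ fixes the relations $\in$ and $=$, and commutes with Boolean operations, products and rearrangements of coordinates.

It commutes with domains as well. For every $\beta$, we have $\dom j(R\cap V_\beta)=j(\dom(R\cap V_\beta))\subseteq j(\dom R)$. Conversely, for every $\alpha$, Replacement gives a $\beta$ with $\dom R\cap V_\alpha\subseteq\dom(R\cap V_\beta)$, and so $j(\dom R\cap V_\alpha)\subseteq\dom j(R)$.

By induction on $\psi$, the operation therefore sends $\{\vec a\mid\psi(\vec a,\vec A)\}$ to $\{\vec a\mid\psi(\vec a,j(\vec A))\}$. The lemma follows.
\end{proof}

Call a class relation $\prec$ \emph{well-founded} iff every nonempty \emph{set} has a $\prec$-minimal element. This statement has no class quantifiers, so Lemma~\ref{elementarity} applies to it. Even without Dependent Choice, it is strong enough for induction.

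\begin{lemma}[$\NBG$]\label{wf}
If $\prec$ is well-founded, then every nonempty class has a $\prec$-minimal element.
\end{lemma}

\begin{proof}
Suppose $Z\neq\emptyset$ has no minimal element. Fix $\alpha_0$ with $Z\cap V_{\alpha_0}\neq\emptyset$. Let $\alpha_{n+1}>\alpha_n$ be least such that every member of $Z\cap V_{\alpha_n}$ has a $\prec$-predecessor in $Z\cap V_{\alpha_{n+1}}$. Then the nonempty set $Z\cap V_{\sup_n\alpha_n}$ has no minimal element.
\end{proof}

Following \cite{schlutzenberg}, $\ZFR$ is $\ZF$ with Separation and Replacement extended to a new predicate, together with the sentence saying that this predicate is a Reinhardt embedding.

\begin{definition}
Let $(N,P)\models\ZF_2$. A map $k:N\to N$ is an \emph{outer Reinhardt embedding} iff $(N,k)\models\ZFR$. It is \emph{compatible} with $Q\subseteq P$ iff $(N,k,\vec B)$ satisfies Separation and Replacement in its full language, for every finite tuple $\vec B$ from $Q$.
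\end{definition}

Let $P[k]$ consist of the subsets of $N$ that are definable, with set parameters, in some $(N,k,\vec B)$ with $\vec B$ from $P$. If $k$ is compatible with $P$, then $(N,P[k])\models\NBG$.

\section{Records of Failure}\label{sec:failure}

Until Lemma~\ref{building}, we work in $\ZF_2$. Let $\LL$ be the first-order language with $\in$, $=$, a unary predicate $\dot K$, and, for every set $x$, a constant for $x$ and a unary predicate $\dot A_x$. Its logical symbols are $\neg$, $\vee$ and $\exists$. The \emph{axioms} are the universal closures of the instances of Separation and Replacement in $\LL$, together with the sentence ``$\dot K$ is the graph of a Reinhardt embedding''.

We build outer embeddings from finite pieces of their theories. A \emph{position} is a finite set of $\LL$-sentences.

\begin{definition}\label{coherent}
Let $A$ be a class. A position $s$ is \emph{$A$-coherent} iff the following hold:
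\begin{enumerate}
\item $s$ contains no sentence together with its negation, and no negation of an axiom.
\item Every atomic or negated atomic sentence in $s$ that does not mention $\dot K$ is true, when $\dot A_x$ is read as $A_x$.
\item If $\psi\vee\chi\in s$, then $\neg\psi\notin s$ or $\neg\chi\notin s$. If $\neg(\psi\vee\chi)\in s$, then $\psi,\chi\notin s$.
\item If $\neg\exists v\,\psi(v)\in s$, then $\psi(a)\notin s$ for every set $a$.
\end{enumerate}
A position $s$ \emph{answers} a sentence $c$ iff it contains $c$ or $\neg c$, and, in case $c=\exists v\,\psi(v)\in s$, it also contains some $\psi(a)$.
\end{definition}

\begin{definition}
A class $S$ of positions is \emph{$A$-safe} iff, for every $s\in S$ and every sentence $c$, some $A$-coherent $t\in S$ contains $s$ and answers $c$. A position is \emph{$A$-safe} iff it belongs to an $A$-safe class.
\end{definition}

For a class $Y$, let $\Gamma_A(Y)$ be the class of positions $s$ with the following property: for some sentence $c$, every $A$-coherent position that contains $s$ and answers $c$ belongs to $Y$. The operator $\Gamma_A$ is monotone.

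\begin{definition}
A \emph{record of failure} for $A$ is a class $F$ of positions, together with a well-founded relation $\prec$ on $F$, such that $s\in\Gamma_A(\{t\in F\mid t\prec s\})$ for every $s\in F$.
\end{definition}

The statement that $(F,\prec)$ is a record of failure for $A$ has no class quantifiers.

\begin{lemma}\label{record}
Let $A$ be a class.
\begin{enumerate}
\item No record of failure for $A$ contains an $A$-safe position.
\item There is a record of failure for $A$ such that the positions outside it form an $A$-safe class.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): Suppose an $A$-safe class $S$ meets a record $(F,\prec)$. By Lemma~\ref{wf}, let $s$ be $\prec$-minimal in $S\cap F$. Let $c$ witness that $s\in\Gamma_A(\{t\in F\mid t\prec s\})$. Some $A$-coherent $t\in S$ contains $s$ and answers $c$. Then $t\in S\cap F$ and $t\prec s$, a contradiction.

Part (ii): Write $\Gamma=\Gamma_A$. Call $\preceq$ a \emph{stage relation} iff it is reflexive, transitive and total on some class $F$ of positions, its strict part $\prec$ is well-founded, and
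$$\{t\mid t\preceq s\}=\Gamma(\{t\mid t\prec s\})\qquad\text{for all }s\in F.$$
In this case, $(F,\prec)$ is a record of failure.

\begin{claim}
Let $\preceq$ and $\preceq'$ be stage relations on $F$ and $F'$. For every $s\in F$, one of the following holds:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $s\in F'$ and $\{t\mid t\prec s\}=\{t\mid t\prec's\}$.
\item $F'\subseteq\{t\mid t\prec s\}$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
We argue by induction along $\prec$. Put $I=\{t\mid t\prec s\}$. If (b) holds for some $t\in I$, then it holds for $s$. So assume (a) for all $t\in I$. Then $I\subseteq F'$, and for $t\in I$,
$$\{r\mid r\preceq't\}=\Gamma(\{r\mid r\prec't\})=\Gamma(\{r\mid r\prec t\})=\{r\mid r\preceq t\}\subseteq I.$$
Thus $I$ is an initial segment of $\preceq'$. If $I=F'$, then (b) holds.

Otherwise, let $s'$ be $\prec'$-minimal in $F'\setminus I$, so that $I=\{t\mid t\prec's'\}$. Then $\{t\mid t\preceq's'\}=\Gamma(I)$, and this class contains $s$. As $s\notin I$, the positions $s$ and $s'$ are $\preceq'$-equivalent, which gives (a).
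\end{proof}

Alternative (b) is impossible when $s\in F\cap F'$, so the two relations have the same initial segments below such an $s$. If some $s$ lies in $F\setminus F'$, then (b) gives $F'\subseteq F$. Hence, of any two stage relations, one is an initial segment of the other.

By Comprehension, the union $\preceq$ of all stage relations is a class. Let $F$ be its field. If a set $z$ meets $F$, then it meets the field $F'$ of some stage relation, and a minimal element of $z\cap F'$ is minimal in $z$. So $\prec$ is well-founded, and $\preceq$ is the largest stage relation.

By monotonicity, $F\subseteq\Gamma(F)$. If $\Gamma(F)\setminus F$ were nonempty, placing it on top as one new level would give a larger stage relation. Therefore $\Gamma(F)=F$. So no position outside $F$ belongs to $\Gamma(F)$, which says exactly that these positions form an $A$-safe class.
\end{proof}

Safe positions come from actual embeddings.

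\begin{lemma}\label{truth}
Let $h$ be a Reinhardt embedding and $A$ a class. Interpret $\dot K$ by $h$ and each $\dot A_x$ by $A_x$. Then every position consisting of true sentences is $A$-safe.
\end{lemma}

\begin{proof}
In $\ZF_2$, the structure $(V,\in,h,A)$ has a satisfaction class, so truth for all $\LL$-sentences is a class. Every $\LL$-formula thus defines a class, and so all the axioms are true. Hence every position consisting of true sentences is $A$-coherent. Such a position can be extended to answer $c$ by adding whichever of $c$ and $\neg c$ is true, together with a true instance if one is required. So these positions form an $A$-safe class.
\end{proof}

An injective class function $\sigma:V\to V$ acts on sentences and positions by replacing each $\dot A_x$ with $\dot A_{\sigma(x)}$ and leaving all other symbols alone.

\begin{lemma}\label{renaming}
Suppose $A^*_{\sigma(x)}=A_x$ for all $x$. If $\sigma(s)$ is contained in an $A^*$-safe position, then $s$ is $A$-safe. In particular, subsets of $A$-safe positions are $A$-safe.
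\end{lemma}

\begin{proof}
Let $S^*$ be an $A^*$-safe class, and let $S$ consist of the positions $s$ with $\sigma(s)\subseteq t$ for some $t\in S^*$. Given such $s$ and $t$, and a sentence $c$, take an $A^*$-coherent $t'\in S^*$ that contains $t$ and answers $\sigma(c)$. Then $\{\psi\mid\sigma(\psi)\in t'\}$ is an $A$-coherent member of $S$ that contains $s$ and answers $c$. So $S$ is $A$-safe. For the last assertion, take $\sigma$ to be the identity.
\end{proof}

We now step outside a model $(N,P)\models\ZF_2$. Given $I\subseteq\omega$, an \emph{$I$-sentence} is a sentence of standard length, with constants from $N$, whose predicates are among $\in$, $=$, $\dot K$ and $\dot A_i$ for $i\in I$.

\begin{lemma}\label{building}
Let $B_i\in P$ for $i\in I$, and let $s_1\subseteq s_2\subseteq\cdots$ be positions of $(N,P)$ such that:
\begin{enumerate}
\item Each $s_n$ is $A$-coherent for some $A\in P$ that satisfies $A_i=B_i$ whenever $i\in I$ and $\dot A_i$ occurs in $s_n$.
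\item Each $I$-sentence is answered by some $s_n$.
\end{enumerate}
Then there is an outer Reinhardt embedding $k$, compatible with $\{B_i\mid i\in I\}$, such that $(N,k,B_i)_{i\in I}$ satisfies every $I$-sentence belonging to some $s_n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $I$-sentences that belong to some $s_n$, and let $k=\{a\in N\mid\dot K(a)\in\Sigma\}$. For every $I$-sentence $\psi$, exactly one of $\psi$ and $\neg\psi$ is in $\Sigma$.

We show by induction on $\psi$ that $\psi\in\Sigma$ iff $\psi$ holds in $(N,k,B_i)_{i\in I}$. The atomic case follows from the definition of $k$ and Definition~\ref{coherent}(ii). Negation is immediate, and disjunction follows from Definition~\ref{coherent}(iii). If $\exists v\,\psi(v)\in\Sigma$, then a position answering it cannot contain its negation, so some $\psi(a)$ is in $\Sigma$. If $\exists v\,\psi(v)\notin\Sigma$, then no $\psi(a)$ is in $\Sigma$, by Definition~\ref{coherent}(iv).

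Finally, $\Sigma$ contains no negation of an axiom. So every axiom that is an $I$-sentence holds in the structure.
\end{proof}

\section{Reflection on a Set of Measure One}\label{sec:reflection}

We prove a general form of reflection involving two embeddings. The first, $j$, does the reflecting, and the second, $h$, is the object being reflected. In the main application they coincide. Throughout, $\varphi(v,w)$ is a standard formula without constants, whose predicates are among $\in$, $=$, $\dot K$ and $\dot A_0$.

\begin{proposition}[$\ZF_2$]\label{safe_measure_one}
Let $j$ and $h$ be Reinhardt embeddings, let $\kappa=\crit j$, and let $a$ be a set and $B$ a class. Suppose that $(V,h,j(B))\models\varphi(\kappa,j(a))$. Then, for every class $A$ with $A_0=B$,
$$\{\mu<\kappa\mid\{\varphi(\mu,a)\}\text{ is $A$-safe}\}\in D_j.$$
\end{proposition}

\begin{proof}
Let $(F,\prec)$ be the record of failure for $A$ given by Lemma~\ref{record}(ii). Define $p(\mu)=\{\varphi(\mu,a)\}$ for $\mu<\kappa$. By Lemma~\ref{record}, the set in question is
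$$X=\{\mu<\kappa\mid p(\mu)\notin F\}.$$
By Lemma~\ref{elementarity}, the pair $(j(F),j(\prec))$ is a record of failure for $j(A)$, and
$$j(X)=\{\mu<j(\kappa)\mid j(p)(\mu)\notin j(F)\}.$$
Now $j(p)(\kappa)=\{\varphi(\kappa,j(a))\}$ and $j(A)_0=j(B)$. So $j(p)(\kappa)$ is $j(A)$-safe, by Lemma~\ref{truth} applied to $h$. By Lemma~\ref{record}(i), it does not belong to $j(F)$. Hence $\kappa\in j(X)$.
\end{proof}

The proof does not need the complement of $j(F)$ to contain only safe positions for any reason beyond first-order elementarity, nor does it need $j$ to preserve any second-order statement. It uses only that $j(F)$ is still a correct record of failure.

\begin{theorem}\label{general}
Let $(N,P)$ be a countable model of $\ZF_2$. Let $j,h\in P$ be Reinhardt embeddings with $\kappa=\crit j$, and let $a\in N$ and $B\in P$. Suppose that $(N,h,j(B))\models\varphi(\kappa,j(a))$.
\begin{enumerate}
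\item There is $X\in D_j$ such that, for every $\mu\in X$, there is an outer Reinhardt embedding $k$, compatible with $\{B\}$, for which $(N,k,B)\models\varphi(\mu,a)$.
\item If $(N,P)$ satisfies Class Collection, then $X$ can be chosen so that each such $k$ can be taken compatible with $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i): Fix $A\in P$ with $A_0=B$, and let $X$ be the set given by Proposition~\ref{safe_measure_one}. Let $\mu\in X$, and let $S\in P$ be an $A$-safe class containing $s_0=\{\varphi(\mu,a)\}$. Since $N$ is countable, we can list the $\{0\}$-sentences as $c_0,c_1,\ldots$. Working outside the model, choose an $A$-coherent $s_{n+1}\in S$ that contains $s_n$ and answers $c_n$. Now apply Lemma~\ref{building}.

Part (ii): List $P$ as $B_0,B_1,\ldots$, with $B_0=B$. For standard $n\geq1$, let $\LL_n$ be the part of $\LL$ that uses $\dot A_x$ only for $x\in\{0,\ldots,n-1\}$. Call a class $A$ \emph{$n$-suitable} iff $A_i=B_i$ for all $i<n$. Call a position in $\LL_n$ \emph{$n$-robust} iff it is $A$-safe for every $n$-suitable $A$. These notions are definable in $(N,P)$ from $B_0,\ldots,B_{n-1}$. Every $n$-robust position is $(n+1)$-robust.

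\begin{claim}
There is an $n$-suitable class $A^n$ such that every $A^n$-safe position in $\LL_n$ is $n$-robust.
\end{claim}

\begin{proof}[Proof of claim]
Work in $(N,P)$. By Class Collection, there is a class $Z$ with the following property. For every position $s$ in $\LL_n$ that is not $n$-robust, there is a $z$ such that $Z_z$ is $n$-suitable and $s$ is not $Z_z$-safe.

Define $A^n$ by letting $A^n_i=B_i$ for $i<n$ and $A^n_{(z,x)}=(Z_z)_x$ for all $z$ and $x$, with all other slices empty. These clauses do not conflict, because no ordered pair is a natural number.

Given $s$ and $z$ as above, let $\sigma(i)=i$ for $i<n$, and let $\sigma(x)=(z,x)$ for all other $x$. Then $\sigma$ is injective, $\sigma(s)=s$, and $A^n_{\sigma(x)}=(Z_z)_x$ for every $x$. As $s$ is not $Z_z$-safe, Lemma~\ref{renaming} shows that it is not $A^n$-safe.
\end{proof}

Let $X$ be given by Proposition~\ref{safe_measure_one} for the class $A^1$. Fix $\mu\in X$, so that $s_1=\{\varphi(\mu,a)\}$ is $1$-robust. List the $\omega$-sentences as $c_1,c_2,\ldots$, allowing repetitions, so that $c_n$ is in $\LL_{n+1}$.

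Suppose $s_n$ is $n$-robust. Then it is $A^{n+1}$-safe, so some $A^{n+1}$-safe and $A^{n+1}$-coherent position $t$ contains $s_n$ and answers $c_n$. Let $s_{n+1}$ consist of the members of $t$ that are in $\LL_{n+1}$. This position contains $s_n$, answers $c_n$, and is $A^{n+1}$-coherent. It is $A^{n+1}$-safe by Lemma~\ref{renaming}, and hence $(n+1)$-robust by the claim.

The resulting sequence satisfies the hypotheses of Lemma~\ref{building} with $I=\omega$, and that lemma gives the required $k$.
\end{proof}

\begin{theorem}\label{roots}
Let $(N,P)$ be a countable model of $\ZF_2$, and let $j\in P$ be a Reinhardt embedding with critical point $\kappa$. There is $X\in D_j$ such that, for every $\mu\in X$, there is an outer Reinhardt embedding $k$ with $\crit k=\mu$, $k(\mu)=\kappa$ and $k(k)=j$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{general}(i) with $h=B=j$ and $a=\kappa$, where $\varphi(v,w)$ says
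$$\crit\dot K=v\ \wedge\ \dot K(v)=w\ \wedge\ \bigcup_\alpha\dot K(\dot K\cap V_\alpha)=\dot A_0.$$
The hypothesis $(N,j,j(j))\models\varphi(\kappa,j(\kappa))$ holds by the definition of $j(j)$.
\end{proof}

\begin{corollary}\label{super}
Let $(N,P)$ be a countable model of $\ZF_2$ and Class Collection, and let $j\in P$ be a Reinhardt embedding with critical point $\kappa$. For $D_j$-almost every $\mu$, there is $P'\supseteq P$ such that $(N,P')\models\NBG+{}$``$\mu$ is Reinhardt''. If $\kappa$ is super Reinhardt in $(N,P)$, then $\mu$ can be made super Reinhardt in $(N,P')$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{general}(ii) in the previous proof, and let $P'=P[k]$. For every Reinhardt embedding $i\in P$ with critical point $\kappa$, the embedding $i\circ k$ belongs to $P'$, has critical point $\mu$, and sends $\mu$ to $i(\kappa)$.
\end{proof}

\begin{remark}
In general, the outer embeddings of Theorem~\ref{roots} do not belong to any expansion of $N$ to a model of $\ZF_2$. To see this, let $N$ be countable and transitive, and let $\kappa$ be least among the ordinals that are Reinhardt in some such expansion. By the L\"owenheim--Skolem theorem, a countable expansion witnesses this. Theorem~\ref{roots} applies to it, but no $\mu<\kappa$ is Reinhardt in any expansion satisfying $\ZF_2$.
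\end{remark}

\section{Embeddings That Fix $\kappa$}\label{sec:fix}

For a Reinhardt embedding $\ell$, let $\ell_0=\ell$ and $\ell_{n+1}=\ell(\ell_n)$. We use the following fact.

\begin{lemma}[{\cite[Lemma~1.3]{schlutzenberg}}]\label{iterates}
Every ordinal is fixed by $\ell_n$ for some $n$.
\end{lemma}

The cited lemma concerns embeddings $V_\delta\to V_\delta$ for limit $\delta$. To get the form above, restrict $\ell$ to $V_\delta$ for a large enough limit ordinal $\delta$ that it fixes.

Combining Schlutzenberg's use of this lemma with Theorem~\ref{general} gives a version of Theorem~\ref{schl} that keeps the old classes.

\begin{corollary}\label{unbounded}
Let $(N,P)$ be a countable model of $\ZF_2$ and Class Collection in which $\kappa$ is super Reinhardt. For every $\alpha<\kappa$, there is an outer Reinhardt embedding $k$, compatible with $P$, such that $\alpha<\crit k<\kappa=k(\kappa)$.
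\end{corollary}

\begin{proof}
Let $\ell\in P$ have critical point $\kappa$, and let $\lambda$ be the supremum of its critical sequence. Choose $j\in P$ with critical point $\kappa$ and $j(\kappa)>\lambda$. By Lemma~\ref{iterates}, some $h=\ell_n$ fixes $j(\kappa)$. Moreover, $\kappa\leq\crit h<\lambda$.

Apply Theorem~\ref{general}(ii) with $a=\kappa$ and $B=\emptyset$, where $\varphi(v,w)$ says $v\leq\crit\dot K<w=\dot K(w)$. Any $\mu\in X$ above $\alpha$ gives the required $k$.
\end{proof}

We now show that these critical points need not form a set of measure one. An ordinal $\theta>\omega$ is \emph{inaccessible} iff no $V_\alpha$ with $\alpha<\theta$ maps cofinally into $\theta$. In that case $(V_\theta,V_{\theta+1})\models\ZF_2$. The critical point of a Reinhardt embedding is inaccessible.

In the next proof, failures are certified by ordinals, just as in \cite[Theorem~3.1]{mohammd}. The argument is also close to the one in \cite{lcbc} showing that club Berkeley cardinals are totally Reinhardt. Here the embeddings need not preserve any additional predicate.

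\begin{proposition}[$\ZF$]\label{stationary}
Let $\theta$ be inaccessible. There is a club $C\subseteq\theta$ such that every member of $C\cap R_\theta$ is super Reinhardt in $(V_\theta,V_{\theta+1})$.
\end{proposition}

\begin{proof}
Define $f:\theta\to\theta$ as follows. If $\alpha$ is super Reinhardt in $(V_\theta,V_{\theta+1})$, let $f(\alpha)=0$. Otherwise, let $f(\alpha)$ be the least $\beta<\theta$ such that no elementary $i:V_\theta\to V_\theta$ has $\crit i=\alpha$ and $i(\alpha)\geq\beta$. Let $C$ be the set of limit ordinals below $\theta$ that are closed under $f$. As $\theta$ is regular, $C$ is a club. It is definable over $V_{\theta+1}$ without parameters.

Let $j:V_{\theta+1}\to V_{\theta+1}$ be elementary, with critical point $\mu\in C$. Then $j(\mu)\in C$, so $f(\mu)<j(\mu)$. The restriction of $j$ to $V_\theta$ therefore has critical point $\mu$ and sends $\mu$ above $f(\mu)$. By the definition of $f$, this is possible only if $\mu$ is super Reinhardt in $(V_\theta,V_{\theta+1})$.
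\end{proof}

\begin{corollary}\label{equiconsistency}
The theory $\ZF_2+\SR$ is equiconsistent with $\ZF_2+\SR+{}$``$R_\theta$ is nonstationary in $\theta$ for every inaccessible $\theta$''. In a model of the latter, if $\crit j=\kappa$, then no member of $D_j$ consists of critical points of outer Reinhardt embeddings that fix $\kappa$.
\end{corollary}

\begin{proof}
Work in $\ZF_2+\SR$. If there is an inaccessible $\theta$ with $(V_\theta,V_{\theta+1})\models\SR$, pass to this structure for the least such $\theta$. We may thus assume that there is no such $\theta$. By Proposition~\ref{stationary}, $R_\theta$ is then nonstationary for every inaccessible $\theta$.

For the second assertion, let $(N,P)$ be a model of the stronger theory, and let $k$ be an outer Reinhardt embedding with $\crit k<\kappa=k(\kappa)$. The restriction of $k$ to $V_{\kappa+1}^N$ belongs to $N$, by Replacement in $(N,k)$. Since $k$ fixes the satisfaction relation of $V_{\kappa+1}^N$ and every code of a formula, $N$ sees that this restriction is elementary. So $\crit k\in R_\kappa$. But $R_\kappa$ is nonstationary, while $D_j$ contains every club in $\kappa$.
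\end{proof}

\begin{remark}
In such a model, no Reinhardt embedding $\ell$ with critical point $\kappa$ fixes $j(\kappa)$. Otherwise $\kappa\in R_{j(\kappa)}=j(R_\kappa)$, and so $R_\kappa\in D_j$. Thus the passage to an iterate of $\ell$, which prompted Schlutzenberg's first question, cannot be avoided within his argument.

We have read that question as concerning the cardinals in the statement of his theorem. His proof also uses the critical points of elementary embeddings $V_\kappa\to V_\kappa$. We do not know whether some $D_j$ must concentrate on these, if the embeddings are not required to extend to $V_{\kappa+1}$.
\end{remark}

\section{Uncountable Models}\label{sec:uncountable}

Countability was used only to answer all sentences in $\omega$ steps. To see what removing it would involve, we use models in which no class can be adjoined. By a \emph{ranked tree} we mean a tree whose levels are indexed by a linear order with no last element. A \emph{branch} is a chain that meets every level.

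\begin{theorem}[Shelah \cite{shelah}]\label{branches}
Every consistent theory in a countable language has a model in which every branch of every definable ranked tree is definable, parameters being allowed throughout.
\end{theorem}

\begin{theorem}\label{uncountable}
The following are equivalent:
\begin{enumerate}
\item $\ZF_2$ proves that there is a Reinhardt cardinal below every super Reinhardt cardinal.
\item Every model of $\ZF_2$ in which $\kappa$ is super Reinhardt, whatever its cardinality, has an outer Reinhardt embedding with critical point below $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) implies (ii): Every Reinhardt embedding in $P$ is an outer Reinhardt embedding.

(ii) implies (i): Suppose (i) fails. Then $\ZF_2$ is consistent with the existence of a super Reinhardt cardinal $\kappa$ that has no Reinhardt cardinal below it. Let $(N,P)$ be a model of this theory as in Theorem~\ref{branches}.

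Consider the tree of pairs $(\alpha,x)\in N$ with $x\subseteq V_\alpha$, where $(\alpha,x)\leq(\beta,y)$ iff $\alpha\leq\beta$ and $x=y\cap V_\alpha$. It is definable, and ranked by the ordinals of $N$. If $k$ is an outer Reinhardt embedding, then the pairs $(\alpha,k\cap V_\alpha)$ belong to $N$ and form a branch. So $k$ is definable in $(N,P)$, and $k\in P$ by Comprehension. Hence $\crit k$ is Reinhardt in $(N,P)$, and is not below $\kappa$. Thus (ii) fails.
\end{proof}

\end{document}
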